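\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}

\title{Global uniqueness and Lipschitz stability for point source inverse
backscattering with an absorbing boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Point source backscattering data on the unit sphere determine every smooth
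potential supported in the unit ball of $\R^3$, provided that the radiation
condition is imposed on a concentric sphere of finite radius $R$ instead of
at infinity. The radius can be any transcendental number $R>1$, and the outer
sphere can also be a reflecting wall. No angular control, smallness, sign or
genericity is required of the potential. For $R>3$ we obtain Lipschitz
stability from a finite time interval. The problem without an outer boundary
is not settled here.
\end{abstract}

\medskip
{\flushleft MSC classes: 35R30, 78A46, 35L20, 45E10

}

\section{Introduction}
Write $B_r$ for the open ball of radius $r$ about the origin of $\R^3$, and
$B=B_1$. Fix $R>1$ and $\sigma,\sigma_0\geq0$. Given a complex-valued
potential $q\in C_c^\infty(B)$ and $a\in\partial B$, let $U^a$ solve
\begin{alignat}{2}
(\partial_t^2-\Delta-q)U^a&=\delta(x-a,t),&\qquad& x\in B_R,\ t\in\R,
\label{EQ1}\\
(\partial_r+\sigma\partial_t+\sigma_0)U^a&=0,&& \abs x=R,\ t\in\R,
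\label{EQ2}\\
U^a&=0,&& x\in B_R,\ t<0.\label{EQ3}
\end{alignat}
The point source inverse backscattering problem asks for $q$ given the echo
$U^a(a,t)$, $a\in\partial B$, $t>0$. The unknown and the data both depend on
three variables.

When $\sigma=1$ and $\sigma_0=0$, condition \eqref{EQ2} is Sommerfeld's
radiation condition imposed at a finite distance. It is the first absorbing
boundary condition of Engquist and Majda \cite{EM}, and $\sigma_0=1/R$ gives
that of Bayliss and Turkel \cite{BT}. These are standard computational models
of free space. When $\sigma=\sigma_0=0$ the experiment takes place in a room
with a hard wall. In every case the echo equals the free space echo until the
time $2(R-1)$.

The free space problem was posed by Rakesh and Uhlmann \cite{RU2}. They proved
that two potentials with equal data coincide if their difference is
\emph{angularly controlled}, meaning that on each sphere $\abs x=r$ its
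angular derivatives are bounded in $L^2$ by a fixed multiple of its own norm.
Bl{\aa}sten \cite{B} proved logarithmic stability under the same hypothesis,
and singled out that hypothesis as the subject for further work. Uniqueness
also holds for radial and for ordered potentials \cite{R}. Recently Hu, Zhang,
Zheng and Zou \cite{HZZZ} recovered the support of $q$ when it is convex and
$q$ has one sign near its boundary. For plane waves there are generic results
\cite{ER,S} and a theorem with angular control \cite{RU1}.

All of these results restrict the potentials. Our main theorem says that for
\eqref{EQ1}--\eqref{EQ3} no restriction is needed, as long as $R$ avoids a
countable set which does not depend on the potentials. Below $U_j^a$ is the
solution for $q=q_j$.

\begin{theorem}\label{uniqueThm}
Let $R>1$ be transcendental, $\sigma,\sigma_0\geq0$ and
$q_1,q_2\in C_c^\infty(B)$. Then $q_1=q_2$ if either of the following holds:
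\begin{enumerate}
\item[(i)] $(U_1^a-U_2^a)(a,t)=0$ for $t>0$ and all $a$ in a non-empty open
subset of $\partial B$;
\item[(ii)] $(U_1^a-U_2^a)(a,t)$ is smooth on $\partial B\times(T_0,\infty)$
for some $T_0$.
\end{enumerate}
\end{theorem}

The proof is in Sections \ref{loopSect} and \ref{uniqueSect}. The layer
stripping arguments of \cite{RU2,B} need angular control because multiple
scattering couples the spherical harmonics of $q_1-q_2$. We avoid the coupling
by using late echoes. Even for $\sigma=1$ the outer sphere reflects a part of
each oblique ray, so some rays return to their source. The leading
singularities that they leave in the data are linear in $q$, however large $q$
is, and rotation invariance separates the harmonics.

What remains is an Abel equation for each harmonic. For odd degrees its kernel
has poles, and it can also vanish on the diagonal. At a double zero such an
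equation may have non-trivial smooth solutions. We rule out double zeros in all
degrees at once by applying a derivation $D$ of the field $\C$ with $DR=1$.
The same derivation shows that the echoes we use never arrive simultaneously
with other ones. These two steps are where transcendence is used.

Combining the late echoes with the early ones gives stability.

\begin{theorem}\label{stableThm}
Let $R>3$ be transcendental and $\sigma,\sigma_0\geq0$. Fix $r_0<1$ and a
sequence $(\mathcal M_n)_{n\geq0}$ of positive numbers. There are $T,C<\infty$
such that
\begin{equation}\label{lipschitz}
\norm{q_1-q_2}_{L^2(B)}\leq C\norm{(U_1^a-U_2^a)(a,t)}_T
\end{equation}
whenever $\supp q_j\subset\overline B_{r_0}$ and
$\norm{q_j}_{C^n}\leq\mathcal M_n$ for all $n$. The measurement norm is
\[
\norm f_T^2=\int_{\partial B}\Big(\norm{f(a,\cdot)}^2_{H^1(0,4)}
+\norm{f(a,\cdot)}^2_{H^{-1}(0,T)}\Big)\,dS(a).
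\]
\end{theorem}

There is also a spectral consequence. Ramm \cite{Ra} studied the recovery of a
potential from the diagonal of the spectral function on the boundary of a
domain. He assumed that all eigenvalues are simple and asked whether this is
necessary. Multiplicities are also an obstruction in Liu's recent study
\cite{L} of backscattering measured on a curve inside a cavity. For an interior
sphere in a ball they cause no difficulty.

\begin{corollary}\label{spectralCor}
Let $R>1$ be transcendental and let $q\in C_c^\infty(B)$ be real. Let $E_n$ and
$\phi_n$ be the Neumann eigenvalues and orthonormal eigenfunctions of
$-\Delta-q$ in $B_R$. Then the function $\sum_{E_n\leq E}\abs{\phi_n(a)}^2$,
given for all $E$ and for $a$ in a non-empty open subset of $\partial B$,
determines $q$ among all such potentials.
\end{corollary}

Let us be clear about what is not proved. The question of \cite{RU2} in the
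whole of $\R^3$ remains open. Although $R$ may be arbitrarily large in our
theorems, the exact radiation condition reflects nothing and we cannot pass to
the limit. Algebraic values of $R$ are not treated. The constants in Theorem
\ref{stableThm} come from compactness and are not explicit.

Several ingredients are borrowed. Reading integrals of a potential over closed
geodesics from wave singularities goes back to inverse spectral theory
\cite{GK}, and Poisson summation for a ball to \cite{BB}. Our Abel transforms
are those of Cormack \cite{C}. The closest integral geometry result is by de
Hoop and Ilmavirta \cite{dHI}, who showed that periodic broken rays in a ball
determine the even part of a function but little of the odd part. Our rays have
a corner at the source, and this makes the odd part visible. The stability proof
uses the integral identity of \cite{RU2,B} and a standard compactness argument,
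compare \cite{SU}.

\medskip
The notation for special functions is as follows.

\begin{definition}
$P_l$ is the Legendre polynomial and $Z_l=(2l+1)P_l/(4\pi)$. The spherical
Bessel function is $j_l$, and $h_l^+,h_l^-$ are the spherical Hankel functions
of the first and second kind. We set
$S_m(\theta)=\sin((m+1)\theta)/\sin\theta$ for $m\geq0$ and $S_m=0$ for $m<0$.
Once a degree $L$ is fixed, the index $\mu$ runs over $-L,-L+2,\ldots,L$, and
\[
w_\mu=z_{(L+\mu)/2}\,z_{(L-\mu)/2},\qquad z_n=4^{-n}\binom{2n}{n}.
\]
These positive rational numbers satisfy
$P_L(\cos\theta)=\sum_\mu w_\mu e^{i\mu\theta}$.
\end{definition}

\section{Well-posedness of the measurements}\label{directSect}
We use the transform $\widehat f(k)=\int e^{ikt}f(t)\,dt$. It turns the
equation and the boundary condition into
\begin{equation}\label{helmholtz}
(-\Delta-q-k^2)u=f\ \text{ in }B_R,\qquad
(\partial_r-ik\sigma+\sigma_0)u=0\ \text{ on }\partial B_R.
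\end{equation}

\begin{lemma}\label{resolvent}
Let $q\in L^\infty(B_R)$ and $\im k\geq1+(2\norm q_\infty)^{1/2}$. For
$f\in L^2(B_R)$ the problem \eqref{helmholtz} has a unique solution
$u=G_qf\in H^1(B_R)$. It is holomorphic in $k$, and
$\norm{G_qf}_{L^2}\leq2\abs k^{-1}\norm f_{L^2}$.
\end{lemma}
\begin{proof}
The sesquilinear form of the problem is
\[
\mathfrak a(u,v)=\int_{B_R}\big(\nabla u\cdot\nabla\bar v-(k^2+q)u\bar v\big)dx
+(\sigma_0-ik\sigma)\int_{\partial B_R}u\bar v\,dS.
\]
The boundary term contributes non-negatively to
$-\im(\bar k\,\mathfrak a(u,u))$. Since
$\norm q_\infty\leq\frac12\abs k\im k$, we get
\[
-\im\big(\bar k\,\mathfrak a(u,u)\big)\geq
\tfrac12\im k\,\big(\norm{\nabla u}_{L^2}^2+\abs k^2\norm u_{L^2}^2\big).
\]
The Lax--Milgram theorem gives the solution and the estimate. The form is a
polynomial in $k$, so its inverse is holomorphic.
\end{proof}

Let $\Phi^a(x)=e^{ik\abs{x-a}}/(4\pi\abs{x-a})$ and take
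$\chi_0\in C_c^\infty(B_R)$ equal to $1$ near $\overline B$. The solutions of
\eqref{helmholtz} with $f=\delta(x-a)$, for the potentials $0$ and $q_j$, are
\begin{equation}\label{green}
g^a=\chi_0\Phi^a+G_0\big([\Delta,\chi_0]\Phi^a\big),\qquad
u_j^a=g^a+G_{q_j}(q_jg^a).
\end{equation}
From now on fix $\gamma\geq1+\max_j(2\norm{q_j}_\infty)^{1/2}$. By Lemma
\ref{resolvent},
\begin{equation}\label{born}
\norm{g^a}_{L^2}\leq C,\qquad \norm{u_j^a-g^a}_{L^2}\leq C\abs k^{-1}
\end{equation}
uniformly for $a\in\partial B$ and $\im k\geq\gamma$. A bounded holomorphic
function on this half-plane is the transform of a distribution supported in
$t\geq0$, whose product with $e^{-\gamma t}$ lies in $H^{-1}(\R)$. In this way
$u_j^a$ gives the solution $U_j^a$ of \eqref{EQ1}--\eqref{EQ3}.

\begin{definition}
For $p\in L^2(B)$ with compact support in $B$, let $\LL p(a,t)$ be the
distribution whose transform is
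\[
\widehat{\LL p}(a,k)=\int_Bp\,u_1^a\,u_2^a\,dx.
\]
The operator $\LL$ is linear and depends on $q_1,q_2\in C_c^\infty(B)$.
\end{definition}

\begin{proposition}\label{dataProp}
The function $\widehat{\LL p}(a,k)$ is real-analytic in $a\in\partial B$,
bounded by $C\norm p_{L^2}$ for $\im k\geq\gamma$, and
\begin{equation}\label{bornData}
\widehat{\LL p}(a,k)=\int_Bp\,(g^a)^2dx+O(\abs k^{-1}).
\end{equation}
Moreover $(U_1^a-U_2^a)(a,t)=\LL(q_1-q_2)(a,t)$.
\end{proposition}
\begin{proof}
The bounds follow from \eqref{born}. On compact subsets of $B$ and on
$\supp\nabla\chi_0$ the function $\Phi^a$ is analytic in $a$, so \eqref{green}
gives the analyticity. Finally $u_1^a-u_2^a=G_{q_1}((q_1-q_2)u_2^a)$ is locally
in $H^2$, hence continuous, and Green's formula gives
\begin{equation}\label{reciprocity}
(G_{q_j}f)(a)=\int_{B_R}f\,u_j^a\,dx,\qquad f\in L^2(B_R).
\end{equation}
This proves the last claim.
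\end{proof}

\section{Loops and late echoes}\label{loopSect}
In this section and the next $R>1$ is transcendental. A line at distance
$\rho\in[0,1)$ from the origin meets $\partial B$ and $\partial B_R$ at the
angles $\alpha$ and $\beta$, where
\[
\alpha=\arccos\rho,\qquad\beta=\arccos(\rho/R).
\]
We also put $\psi=\beta-\alpha$. Suppose a ray on this line leaves $a$ inwards
and is reflected $m$ times by $\partial B_R$. When it next exits $B$ it has
turned by the angle $2(m\beta+\alpha)$ about the origin. So it is back at $a$ if
$m\beta+\alpha\in\pi\Z$. The next definition also covers rays that leave $a$
outwards or return from the outside.

\begin{definition}
A \emph{loop} is a triple $(m,\varepsilon,\rho)$ with $m\geq0$ an integer,
$\varepsilon\in\{-1,0,1\}$ and $0\leq\rho<1$, such that either
$m\beta+\varepsilon\alpha\in\pi\Z$ or $\rho=0$. Its \emph{length} is the value
of
\[
\ell_{m,\varepsilon}(\rho)=2(mR\sin\beta+\varepsilon\sin\alpha).
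\]
The loop is \emph{principal} if $\varepsilon=1$ and $\rho>0$.
\end{definition}

Let $D$ be the derivation of Lemma \ref{derivation}, and let $\dot\theta$
denote the corresponding derivative of an angle $\theta$. Applying $D$ to
$R\cos\beta=\cos\alpha$ gives
\begin{equation}\label{dotRelation}
R\dot\beta\sin\beta-\dot\alpha\sin\alpha=\cos\beta.
\end{equation}

\begin{lemma}\label{simpleLength}
No other loop has the same length as a principal loop.
\end{lemma}
\begin{proof}
On any loop $m\beta+\varepsilon\alpha\in\frac\pi2\Z$, so
$m\dot\beta+\varepsilon\dot\alpha=0$. Its length $\ell$ therefore satisfies
\[
D\ell=2m\sin\beta+2\rho\,(m\dot\beta+\varepsilon\dot\alpha)=2m\sin\beta,
\qquad \ell-R\,D\ell=2\varepsilon\sin\alpha.
\]
Thus the number $\ell$ determines $\varepsilon\sin\alpha$ and $m\sin\beta$. If
$\ell$ is the length of a principal loop, the first of these lies in $(0,1)$.
It then determines $\varepsilon$ and $\rho$, and the second determines $m$.
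\end{proof}

For the rest of the section let $p\in C_c^\infty(B)$ be supported in
$\overline B_{r_0}$ with $r_0<1$, and let $Y$ be a spherical harmonic of degree
$L$. Put
\begin{equation}\label{Xdef}
p_Y(r)=\int_{\partial B}p(r\omega)Y(\omega)\,dS(\omega),\qquad
X_\mu(\rho)=\int_\rho^1p_Y(r)\cos\Big(\mu\arccos\frac\rho r\Big)
\frac{r\,dr}{\sqrt{r^2-\rho^2}}.
\end{equation}
Each $X_\mu$ is smooth on $[0,1]$ by Lemma \ref{radial}, and vanishes for
$\rho\geq r_0$. We also need the phases
\[
\varphi_s(\rho)=\sqrt{s^2-\rho^2}-\rho\arccos(\rho/s),\qquad s\in\{1,R\},
\]
for which $\varphi_1'=-\alpha$, $\varphi_R'=-\beta$ and
$\varphi_s-\rho\varphi_s'=\sqrt{s^2-\rho^2}$. The object to be studied is
\[
F(\lambda)=\int_{\partial B}Y(a)\,\widehat{\LL p}(a,\lambda+i\gamma)\,dS(a).
\]
Constants in this section may depend on $p$, $Y$, $q_j$ and $\gamma$.

\begin{lemma}\label{expansion}
As $\lambda\to+\infty$,
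\begin{equation}\label{Fexp}
F(\lambda)=\frac1\lambda\sum_{m=0}^\infty\sum_{\varepsilon=-1}^1\sum_\nu
e^{2i\lambda(m\varphi_R+\varepsilon\varphi_1)(\nu/\lambda)}\,
b_{m,\varepsilon}(\nu/\lambda)+O(\lambda^{-1}),
\end{equation}
where $\nu$ runs over the positive elements of $\Z+(L+1)/2$. The functions
$b_{m,\varepsilon}\in C^\infty([0,\infty))$ are supported in $[0,r_0]$ and their
$C^1$-norms decay exponentially in $m$. Furthermore
\begin{equation}\label{bFormula}
b_{m,1}(\rho)=\frac{(-i)^{m-1}\rho\,e^{-\gamma\ell_{m,1}(\rho)}}{4\pi\sin\alpha}
\left(\frac{\sin\beta-\sigma}{\sin\beta+\sigma}\right)^{m}
\sum_\mu w_\mu S_m(\mu\beta)X_\mu(\rho).
\end{equation}
\end{lemma}
\begin{proof}
Let $k=\lambda+i\gamma$. Separation of variables gives
\[
g^a(r\omega)=\sum_{l=0}^\infty c_l\,j_l(kr)Z_l(a\cdot\omega),\qquad r<1.
\]
We first discard the large degrees. Choose $r_0<r_1<r_2<r_3<1$ and a smooth
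function $0\leq\eta\leq1$ that equals $1$ on $[0,r_2]$ and $0$ on
$[r_3,\infty)$. Put $\eta_l=\eta((l+\frac12)/\lambda)$, and let $v$ be the
series above with $c_l$ replaced by $(1-\eta_l)c_l$. Then $(\Delta+k^2)v=0$ in
$B$, and $\norm v_{L^2(B)}\leq C$ by \eqref{born}. If
$\theta\in C_c^\infty(B_{r_1})$ is real, radial and equal to $1$ on $B_{r_0}$,
then
\[
\norm{v\nabla\theta}_{L^2}^2
=\norm{\nabla(\theta v)}_{L^2}^2-(\lambda^2-\gamma^2)\norm{\theta v}_{L^2}^2
\geq\Big(\frac{r_2^2\lambda^2-1/4}{r_1^2}-\lambda^2\Big)\norm{\theta v}_{L^2}^2,
\]
because $v$ contains only degrees with $l+\frac12\geq r_2\lambda$. Hence
$\norm v_{L^2(B_{r_0})}=O(\lambda^{-1})$. By \eqref{bornData},
\begin{equation}\label{doubleSum}
F(\lambda)=\sum_{l,l'}\eta_l\eta_{l'}\,c_lc_{l'}\,W_{ll'}I_{ll'}+O(\lambda^{-1}),
\end{equation}
with the angular and radial integrals $W_{ll'}$ and $I_{ll'}$ of Lemmas
\ref{angular} and \ref{radial}.

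Write $\mu=l'-l$, $\nu=(l+l'+1)/2$ and $\rho=\nu/\lambda$. Only
$\mu=-L,-L+2,\ldots,L$ contribute, so the sum has $O(\lambda)$ terms. We have
$\eta_l\eta_{l'}=\eta(\rho)^2+O(\lambda^{-1})$, and $\eta=1$ on $\supp X_\mu$.
The two lemmas therefore give
\begin{equation}\label{WI}
\eta_l\eta_{l'}W_{ll'}I_{ll'}
=\frac{\rho\,w_\mu X_\mu(\rho)}{4\pi\lambda}+O(\lambda^{-2}).
\end{equation}

Next we compute $c_l$ for $l+\frac12\leq r_3\lambda$. The radial solution that
obeys the boundary condition is $h_l^+(kr)+\Gamma_lh_l^-(kr)$, where
\[
\Gamma_l=-\frac{(h_l^+)'(kR)+(\sigma_0/k-i\sigma)h_l^+(kR)}
{(h_l^-)'(kR)+(\sigma_0/k-i\sigma)h_l^-(kR)}.
\]
Across $r=1$ the coefficient of $Z_l$ in $g^a$ is continuous and its derivative
jumps by $-1$. The Wronskian of $j_l(z)$ and $h_l^\pm(z)$ is $\pm i/z^2$, so
\[
c_l=ik\,\frac{h_l^+(k)+\Gamma_lh_l^-(k)}{1-\Gamma_l}.
\]
Introduce
\[
\Gamma=-i\,\frac{\sin\beta-\sigma}{\sin\beta+\sigma}\,
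e^{-2\gamma R\sin\beta}e^{2i\lambda\varphi_R(\rho)},\qquad
E=-i\,e^{-2\gamma\sin\alpha}e^{2i\lambda\varphi_1(\rho)},
\]
and note that $\abs\Gamma\leq e^{-2\gamma\sqrt{R^2-1}}<1$. Apply Lemma
\ref{debye} at the points $\rho\mp\mu/(2\lambda)$, where
\[
\lambda\varphi_s\big(\rho\mp\tfrac{\mu}{2\lambda}\big)
=\lambda\varphi_s(\rho)\pm\tfrac\mu2\arccos(\rho/s)+O(\lambda^{-1}).
\]
It shows that $\Gamma_l=\Gamma e^{i\mu\beta}+O(\lambda^{-1})$ and
$\Gamma_{l'}=\Gamma e^{-i\mu\beta}+O(\lambda^{-1})$, that the denominators above
are non-zero for large $\lambda$, and that
\[
c_lc_{l'}=-\frac1{\sin\alpha}\,
\frac{E+2\Gamma\cos\mu\psi+\Gamma^2E^{-1}}
{(1-\Gamma e^{i\mu\beta})(1-\Gamma e^{-i\mu\beta})}+O(\lambda^{-1}).
\]
The second fraction equals
\[
\sum_{m=0}^\infty\Gamma^m\Big(E\,S_m(\mu\beta)+2\cos(\mu\psi)S_{m-1}(\mu\beta)
+E^{-1}S_{m-2}(\mu\beta)\Big).
\]
Insert this and \eqref{WI} into \eqref{doubleSum}, and collect the terms with
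$\Gamma^mE^\varepsilon$. The $O(\lambda)$ errors are each $O(\lambda^{-2})$. So
are the finitely many terms with $0<\nu<(\abs\mu+1)/2$, which occur in
\eqref{Fexp} but not in \eqref{doubleSum}. This proves \eqref{Fexp} and
\eqref{bFormula}. The decay in $m$ follows from the bound on $\abs\Gamma$,
because $S_m$ and $S_m'$ grow only polynomially in $m$.
\end{proof}

A loop contributes a term of size $\lambda^{-1/2}$ to $F$. All dependence on
$q_1$ and $q_2$ is in the smaller remainder of \eqref{Fexp}. This is why the
following conclusion does not involve them.

\begin{proposition}\label{loopProp}
Let $(m_*,1,\rho_*)$ be a principal loop of length $\ell_*$. If $\LL p$ is
smooth near $\partial B\times\{\ell_*\}$, then $b_{m_*,1}(\rho_*)=0$.
\end{proposition}
\begin{proof}
Take a non-zero $\chi\in C_c^\infty(1,2)$ with $\chi\geq0$, and set
\[
M_N=N^{-1/2}\int\chi(\lambda/N)\,e^{-i\lambda\ell_*}F(\lambda)\,d\lambda.
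\]
We compute the limit of $M_N$ as $N\to\infty$ in two ways.

By assumption $F$ is the Fourier transform of $f_0+f_1$, where
$f_0\in C_c^\infty(\R)$ and $f_1\in H^{-1}(\R)$ vanishes near $\ell_*$. The
transform of $f_0$ decays rapidly. The contribution of $f_1$ is its pairing with
$N^{1/2}\widehat\chi(N(t-\ell_*))$, which tends to zero in $H^1$ outside any
neighbourhood of $\ell_*$. Hence $M_N\to0$.

Now use \eqref{Fexp}. The remainder contributes $O(N^{-1/2})$. For fixed
$m,\varepsilon,\nu$ the $\lambda$-derivative of the total phase is
$\ell_{m,\varepsilon}(\nu/\lambda)-\ell_*$. Suppose this is bounded away from
zero on the support of an amplitude $b$. One integration by parts bounds the
$\lambda$-integral by $C(m+1)\norm b_{C^1}/N$. There are $O(N)$ values of $\nu$,
so the contribution of $b$ to $M_N$ is at most
\[
C(m+1)\norm b_{C^1}N^{-1/2}.
\]
This disposes of all large $m$ together, since
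$\ell_{m,\varepsilon}\geq2m\sqrt{R^2-1}-2$. It also disposes of the part of each
remaining $b_{m,\varepsilon}$ near $\rho=0$, since
$\ell_{m,\varepsilon}(0)\neq\ell_*$ by Lemma \ref{simpleLength}.

We are left with finitely many amplitudes
$\tilde b_{m,\varepsilon}\in C_c^\infty(0,1)$, which we may take equal to
$b_{m,\varepsilon}$ near $\rho_*$. After Poisson summation in $\nu$ and the
substitution $\lambda=Ny$, each contributes
\[
N^{1/2}\sum_{j\in\Z}(-1)^{j(L+1)}\iint\chi(y)\,\tilde b_{m,\varepsilon}(\rho)\,
e^{iNy\Theta(\rho)}\,d\rho\,dy,
\]
where $\Theta=2(m\varphi_R+\varepsilon\varphi_1)+2\pi j\rho-\ell_*$. We have
\[
\Theta'=2(\pi j-m\beta-\varepsilon\alpha),\qquad
\Theta-\rho\Theta'=\ell_{m,\varepsilon}-\ell_*.
\]
For large $\abs j$ the integral is $O((Nj)^{-2})$. For any $j$, a critical point
of $y\Theta(\rho)$ has $\Theta=\Theta'=0$, so it is a loop of length $\ell_*$.
By Lemma \ref{simpleLength} every integral decays rapidly in $N$, except the one
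with $(m,\varepsilon)=(m_*,1)$ and $\pi j=(m_*\beta+\alpha)(\rho_*)$. In that one
$\Theta''=-2(m_*\beta'+\alpha')>0$ and $\Theta(\rho_*)=0$. Stationary phase in
$\rho$ yields
\[
\lim_{N\to\infty}M_N=\pm e^{i\pi/4}\sqrt{\frac{2\pi}{\Theta''(\rho_*)}}\;
b_{m_*,1}(\rho_*)\int\chi(y)y^{-1/2}dy.
\]
Comparing the two limits proves the claim.
\end{proof}

\section{Uniqueness for the inverse problem}\label{uniqueSect}
For odd $L$ the diagonal of our Abel kernel will be a positive multiple of
\[
A(\beta,\psi)=\sum_{\mu>0}w_\mu\frac{\sin\mu\psi}{\sin\mu\beta}.
\]
We begin by describing its zeros and poles.

\begin{lemma}\label{simpleZeros}
Let $L$ be odd and $0<\rho_*<1$, and consider
$\mathcal A(\rho)=A(\beta(\rho),\psi(\rho))$. If one of the denominators
vanishes at $\rho_*$, then $\mathcal A$ has a simple pole there, with non-zero
residue. Otherwise $\mathcal A(\rho_*)$ and $\mathcal A'(\rho_*)$ are not both
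zero.
\end{lemma}
\begin{proof}
Evaluate all angles at $\rho_*$ and put $u=e^{i\beta}$, $v=e^{i\psi}$. These two
numbers cannot both be algebraic, because $R=\cos(\beta-\psi)/\cos\beta$.

Suppose that $\sin\mu\beta=0$ for some $\mu>0$. Then $u$ is a root of unity.
Since $\beta'\neq0$, the pole is at most simple, and its residue is
\[
\frac1{\beta'}\sum_{\mu>0,\ \sin\mu\beta=0}\pm\frac{w_\mu}{\mu}\sin\mu\psi.
\]
The sum is a non-trivial trigonometric polynomial in $\psi$ with rational
coefficients. If it vanished then $v$ would be algebraic too. So the residue is
non-zero.

Suppose next that no denominator vanishes and that
$\mathcal A(\rho_*)=\mathcal A'(\rho_*)=0$. Note that
\[
A=\sum_{\mu>0}w_\mu\frac{v^\mu-v^{-\mu}}{u^\mu-u^{-\mu}}
\]
is a rational function of $(u,v)$ over $\Q$. Applying $D$ to the equation $A=0$,
and writing out $\mathcal A'=0$, we get
\[
\dot\beta\,\partial_\beta A+\dot\psi\,\partial_\psi A=0,\qquad
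\beta'\,\partial_\beta A+\psi'\,\partial_\psi A=0.
\]
The linear form $(x,y)\mapsto Rx\sin\beta-y\sin\alpha$ annihilates the non-zero
vector $(\beta',\alpha')$. By \eqref{dotRelation} it takes the value
$\cos\beta\neq0$ on $(\dot\beta,\dot\alpha)$. These vectors are thus linearly
independent, and so are $(\beta',\psi')$ and $(\dot\beta,\dot\psi)$. It follows
that $\partial_\psi A=0$.

Hence $v$ is a multiple root of $v^LA$, which is a polynomial of degree $2L$ in
$v$. Its discriminant is a rational function of $u$ over $\Q$. This function is
not identically zero. Indeed, at $u=i$ we have, as all $\mu$ are odd,
\[
A(\pi/2,\psi)=\sum_{\mu>0}w_\mu\cos\mu(\pi/2-\psi)=\tfrac12P_L(\sin\psi),
\]
and this has $2L$ distinct zeros in $[0,2\pi)$. So $u$, being a zero of the
discriminant, is algebraic. Then $v$ is algebraic as well, a contradiction.
\end{proof}

\begin{proposition}\label{linearProp}
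Let $q_1,q_2,p\in C_c^\infty(B)$. If $\LL p$ is smooth on
$\partial B\times(T_0,\infty)$ for some $T_0$, then $p=0$.
\end{proposition}
\begin{proof}
It is enough to show that $p_Y=0$ for each spherical harmonic $Y$. Let $L$ be
its degree. Let $\mathcal Z$ be the finite set of $\rho\in(0,1)$ at which
$\sin\beta=\sigma$, or $\sin\mu\beta=0$ for some $\mu\neq0$.

On a principal loop $m\beta+\alpha=\pi j$, so $(m+1)\beta=\pi j+\psi$. Outside
$\mathcal Z$ this gives $S_m(\mu\beta)=(-1)^{jL}\sin\mu\psi/\sin\mu\beta$ for
$\mu\neq0$. By Proposition \ref{loopProp} and \eqref{bFormula}, every principal
loop $(m,1,\rho)$ with $m$ large and $\rho\notin\mathcal Z$ satisfies
\begin{equation}\label{loopIdentity}
(m+1)w_0X_0(\rho)+2\sum_{\mu>0}w_\mu\frac{\sin\mu\psi}{\sin\mu\beta}X_\mu(\rho)=0,
\end{equation}
where the first term is absent if $L$ is odd.

We have $(m\beta+\alpha)'\leq-m/R$. Therefore every subinterval of $(0,1)$
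longer than $\pi R/m$ contains a point $\rho_m$ for which $(m,1,\rho_m)$ is a
loop. Given $\rho\in(0,1)\setminus\mathcal Z$, choose such points with
$\rho_m\to\rho$ and let $m\to\infty$ in \eqref{loopIdentity}. The result is
\begin{equation}\label{abelEq}
X_0(\rho)=0\quad(L\text{ even}),\qquad
\sum_{\mu>0}w_\mu\frac{\sin\mu\psi}{\sin\mu\beta}X_\mu(\rho)=0\quad(L\text{ odd}).
\end{equation}

Assume that $p_Y\neq0$ and let $\rho_*=\max\supp p_Y\in(0,1)$. By \eqref{Xdef},
near $\rho_*$ equation \eqref{abelEq} has the form
\[
\int_\rho^{\rho_*}\frac{K(\rho,r)\,p_Y(r)}{\sqrt{r-\rho}}\,dr=0,
\]
where $K(\rho,\rho)=\sqrt{\rho/2}$ for even $L$ and
$K(\rho,\rho)=\sqrt{\rho/2}\,\mathcal A(\rho)$ for odd $L$. If $L$ is odd and a
denominator vanishes at $\rho_*$, multiply $K$ by $\rho-\rho_*$. In all cases
$K$ is now smooth near $(\rho_*,\rho_*)$, since $\cos(\mu\arccos x)$ is a
polynomial in $x$. By Lemma \ref{simpleZeros}, $K(\rho,\rho)$ has at most a
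simple zero at $\rho_*$. The function $p_Y$ vanishes to infinite order there.
Lemma \ref{abel}, with $x=\rho_*-\rho$ and $y=\rho_*-r$, shows that $p_Y=0$ near
$\rho_*$. This contradicts the choice of $\rho_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueThm}]
Let $p=q_1-q_2$. By Proposition \ref{dataProp} the difference of the data is
$\LL p$, so case (ii) follows from Proposition \ref{linearProp}.

In case (i), for $a$ in the open set the distribution $\LL p(a,\cdot)$ is
supported at $t=0$. Its transform is a bounded polynomial, so it does not depend
on $k$. By analyticity in $a$, the identity
$\widehat{\LL p}(a,k)=\widehat{\LL p}(a,k')$ extends to all of $\partial B$.
Thus $\LL p=0$ on $\partial B\times(0,\infty)$, and (ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spectralCor}]
Take $\sigma=\sigma_0=0$ and choose real eigenfunctions. By
\eqref{reciprocity} we have $u^a=\sum_n\phi_n(a)\phi_n/(E_n-k^2)$ in $L^2$, and
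so $\partial_ku^a=2kG_qu^a$. For two potentials, \eqref{reciprocity} now gives
\[
\partial_k(u_1^a-u_2^a)(a)=2k\int_{B_R}\big((u_1^a)^2-(u_2^a)^2\big)dx.
\]
The integral $\int(u^a)^2dx=\sum_n\phi_n(a)^2/(E_n-k^2)^2$ is determined by the
given function. If the two potentials share that function, then
$(u_1^a-u_2^a)(a)$ is constant in $k$ for $a$ in the open set. Hence condition
(i) of Theorem \ref{uniqueThm} holds.
\end{proof}

\section{Stability of the inverse problem}\label{stableSect}
Let $\mathcal Q$ be the set of potentials allowed in Theorem \ref{stableThm}. It
is compact in $C^\infty$. The early echoes control $p$ up to a compact error.

\begin{proposition}\label{fredholm}
Let $R>3$ and $q_1,q_2\in\mathcal Q$, and let $p\in L^2$ be supported in
$\overline B_{r_0}$. If $p$ is smooth, then
\begin{equation}\label{garding}
\norm p_{L^2}\leq C\norm{\LL p}_{L^2(\partial B;H^1(0,4))}+C\norm p_{H^{-1}(\R^3)},
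\end{equation}
with $C$ depending only on $\mathcal Q$. If $\LL p=0$ on
$\partial B\times(0,4)$, then $p$ is smooth.
\end{proposition}
\begin{proof}
Let $p$ be smooth at first. Waves travel at unit speed, so for $x\in B$ and
$t<4<2(R-1)$ the solutions $U_j^a$ agree with those in free space. For
$0<\tau<2$ we may therefore use the identity from \cite{RU2} and
\cite[Proposition 4.1]{B},
\begin{equation}\label{early}
\LL p(a,2\tau)=\frac1{32\pi^2\tau^2}\int_{\abs{x-a}=\tau}p\,dS
+\int_{\abs{x-a}\leq\tau}p(x)\,\kappa(x,\tau,a)\,dx,
\end{equation}
in which
\[
\kappa=\frac{(r_1^a+r_2^a)(x,2\tau-\abs{x-a})}{4\pi\abs{x-a}}
+\int_{\abs{x-a}}^{2\tau-\abs{x-a}}r_1^a(x,2\tau-t)\,r_2^a(x,t)\,dt
\]
and $r_j^a$ is the free space solution inside the cone $t\geq\abs{x-a}$. The
identity is the evaluation of $\iint p(x)U_1^a(x,2\tau-t)U_2^a(x,t)\,dx\,dt$, so
it does not require $p=q_1-q_2$.

The function $r_j^a(a+\cdot,\cdot)$ solves a Goursat problem with vertex at the
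origin and potential $q_j(a+\cdot)$. By \cite[Theorem 1.3]{B} it is smooth up to
the cone, with bounds uniform on $\mathcal Q$. It is constructed there as a
factorially convergent series of terms multilinear in the potential, so the same
holds for its derivatives in $a$. Fix $r_1\in(r_0,1)$. Then all derivatives of
$\kappa$ are bounded on $\{\abs x\leq r_1,\ \abs{x-a}\leq\tau\leq2\}$, uniformly
on $\mathcal Q$.

Take a real $\theta\in C_c^\infty(B_{r_1})$ equal to $1$ near
$\overline B_{r_0}$, and $\zeta\in C_c^\infty(0,4)$ equal to $1$ on
$[(1-r_1)^2,(1+r_1)^2]$. Set
\[
V(a,s)=16\pi^2\sqrt s\,\zeta(s)\,\LL p(a,2\sqrt s).
\]
The first term of \eqref{early} contributes $\int\delta(s-\abs{x-a}^2)p(x)\,dx$
to $V$. Consequently
\begin{equation}\label{Sdef}
\int e^{-i\xi s}V(a,s)\,ds=\int e^{-i\xi\abs{x-a}^2}
\big(1+d(x,a,\xi)\big)\theta(x)p(x)\,dx=:\mathcal Sp(a,\xi),
\end{equation}
where
\[
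d(x,a,\xi)=16\pi^2\int_{\abs{x-a}^2}^\infty e^{-i\xi(s-\abs{x-a}^2)}
\sqrt s\,\zeta(s)\,\kappa(x,\sqrt s,a)\,ds.
\]
Integration by parts shows that $d$ is a symbol of order $-1$ in $\xi$, with
seminorms bounded on $\mathcal Q$.

The operator $\mathcal P=\mathcal S^*(1+\xi^2)\mathcal S$ has the kernel
\[
\theta(x)\theta(y)\int_{\partial B}\int_\R e^{i\xi(x-y)\cdot(x+y-2a)}(1+\xi^2)
\big(1+\overline{d(x,a,\xi)}\big)\big(1+d(y,a,\xi)\big)\,d\xi\,dS(a).
\]
The point $(x+y)/2$ lies in $B_{r_1}$. Hence
$(a,\xi)\mapsto\Xi=\xi(x+y-2a)$ is a diffeomorphism from each of
$\partial B\times\R_\pm$ onto $\R^3\setminus\{0\}$, and it depends smoothly on
$x,y$. Under it $d\xi\,dS=J_\pm\,d\Xi$, with $J_\pm>0$ homogeneous of degree $-2$
in $\Xi$. Bounded values of $\xi$ give a smooth kernel. So $\mathcal P$ is a
pseudodifferential operator of order zero. Its principal symbol is positive near
$\overline B_{r_0}$ and independent of $q_1,q_2$. The remainder has order $-1$,
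uniformly on $\mathcal Q$.

Since $\langle\mathcal Pp,p\rangle=2\pi\norm V^2_{L^2(\partial B;H^1(\R))}$,
G{\aa}rding's inequality gives \eqref{garding}. Both sides of \eqref{Sdef}
depend continuously on $p\in L^2$ as distributions, so that formula holds
without smoothness of $p$. If $\LL p=0$ on $\partial B\times(0,4)$, then
$\mathcal Pp=0$, and $p$ is smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stableThm}]
Suppose that \eqref{lipschitz} fails with $T=C=n$ for every $n$. Then there are
distinct $q_{1,n},q_{2,n}\in\mathcal Q$ whose operators $\LL_n$ satisfy
\[
\norm{\LL_np_n}_n<\frac1n,\qquad
p_n=\frac{q_{1,n}-q_{2,n}}{\norm{q_{1,n}-q_{2,n}}_{L^2}}.
\]
Along a subsequence $q_{j,n}\to q_j\in\mathcal Q$ in $C^\infty$, and $p_n\to p$
weakly in $L^2$ and strongly in $H^{-1}$. Estimate \eqref{garding} gives
$1\leq C\norm p_{H^{-1}}$, so $p\neq0$.

Let $\LL$ be the operator of the pair $q_1,q_2$, and use one value of $\gamma$
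for all of $\mathcal Q$. By Lemma \ref{resolvent},
\[
u_{j,n}^a-u_j^a=G_{q_{j,n}}\big((q_{j,n}-q_j)u_j^a\big)\to0\quad\text{in }L^2.
\]
Hence $\widehat{\LL_np_n}\to\widehat{\LL p}$ pointwise and boundedly, and so
$\LL_np_n\to\LL p$ as distributions. It follows that $\LL p=0$ on
$\partial B\times(0,\infty)$. Now $p$ is smooth by Proposition \ref{fredholm},
and then $p=0$ by Proposition \ref{linearProp}. This is a contradiction.
\end{proof}

\section{Technical tools}
This section contains the algebraic fact, the special function asymptotics and
the Abel lemma that were used above.

\begin{lemma}\label{derivation}
If $R$ is transcendental, there is an additive map $D\colon\C\to\C$ with
$D(xy)=xDy+yDx$ and $DR=1$. It vanishes on algebraic numbers. For
$\theta\in\R$ put $\dot\theta=D(e^{i\theta})/(ie^{i\theta})$. Then
$\theta\mapsto\dot\theta$ is additive and vanishes on $\pi\Q$, and
\[
D\sin\theta=\dot\theta\cos\theta,\qquad D\cos\theta=-\dot\theta\sin\theta.
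\]
\end{lemma}
\begin{proof}
Start from $d/dR$ on $\Q(R)$. In characteristic zero a derivation extends to
every larger field \cite[Chapter VIII, \S5]{La}. If $x$ has minimal polynomial
$f$ over $\Q$, then $f'(x)Dx=0$, so $Dx=0$. The remaining claims follow from the
product rule.
\end{proof}

\begin{lemma}\label{debye}
Fix $\gamma>0$, $s\geq1$ and $r_3<1$. Let $k=\lambda+i\gamma$ and
$\rho=(l+\frac12)/\lambda$. As $\lambda\to+\infty$, uniformly for
$\rho\leq r_3$,
\begin{align*}
ks\,h_l^\pm(ks)&=(1-\rho^2/s^2)^{-1/4}\,
e^{\pm i(\lambda\varphi_s(\rho)-\pi/4)}\,e^{\mp\gamma\sqrt{s^2-\rho^2}}
\big(1+O(\lambda^{-1})\big),\\
(h_l^\pm)'(ks)&=\pm i(1-\rho^2/s^2)^{1/2}\,h_l^\pm(ks)\big(1+O(\lambda^{-1})\big).
\end{align*}
\end{lemma}
\begin{proof}
These are Debye's asymptotics. Put $\nu=l+\frac12$. The function
$y(z)=zh_l^\pm(z)$ solves
\[
y''+\Big(1-\frac{\nu^2}{z^2}+\frac1{4z^2}\Big)y=0,\qquad
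y\sim e^{\pm i(z-\nu\pi/2-\pi/4)}\quad(z\to+\infty).
\]
On the half-line $z\geq\lambda s$ we have $1-\nu^2/z^2\geq1-r_3^2$. The error
control function of the Liouville--Green approximation has derivative
$O(z^{-2})$ there, and hence variation $O(\lambda^{-1})$. By
\cite[Chapter 6, Theorem 2.2]{O} both formulas hold with $\gamma$ replaced by
$0$. The segment from $\lambda s$ to $ks$ has fixed length, and on it the
coefficient of the equation is $1-\rho^2/s^2+O(\lambda^{-1})$. Comparison with
the constant coefficient equation finishes the proof.
\end{proof}

\begin{lemma}\label{angular}
Let $Y$ be a spherical harmonic of degree $L$. Then
\[
\int_{\partial B}Y(a)Z_l(a\cdot\omega)Z_{l'}(a\cdot\omega)\,dS(a)=W_{ll'}Y(\omega).
\]
Here $W_{ll'}=0$ unless $\mu=l'-l\in\{-L,-L+2,\ldots,L\}$. In that case
$W_{ll'}=\nu w_\mu/(2\pi)+O(1)$, where $\nu=(l+l'+1)/2$ and the constant depends
only on $L$.
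\end{lemma}
\begin{proof}
The Funk--Hecke formula gives the identity with
\[
W_{ll'}=\frac{(2l+1)(2l'+1)}{8\pi}\int_{-1}^1P_lP_{l'}P_L\,dx.
\]
The integral vanishes unless $l+l'+L=2n$ is even and $l,l',L$ obey the triangle
inequalities. When they do, Adams' formula \cite{A} says that it equals
\[
\frac2{2n+1}\,\frac{z_{n-l}\,z_{n-l'}\,z_{n-L}}{z_n}.
\]
Now $(2l+1)(2l'+1)=4\nu^2-\mu^2$, $2n+1=2\nu+L$, $z_{n-l}z_{n-l'}=w_\mu$ and
$z_{n-L}/z_n=1+O(\nu^{-1})$.
\end{proof}

\begin{lemma}\label{radial}
Let $p\in C_c^\infty(B)$. Each $X_\mu$ in \eqref{Xdef} extends to a function in
$C_c^\infty(-1,1)$. Let $k=\lambda+i\gamma$ with $\gamma>0$ fixed, and let
$\mu=l'-l\in\{-L,-L+2,\ldots,L\}$ and $\nu=(l+l'+1)/2$. Then, uniformly for
$\nu\leq\lambda$,
\[
I_{ll'}:=\int_0^1p_Y(r)j_l(kr)j_{l'}(kr)r^2dr
=\frac{X_\mu(\nu/\lambda)}{2\lambda^2}+O(\lambda^{-3}).
\]
\end{lemma}
\begin{proof}
The function $p_Y$ is smooth on $\R$, has the parity of $L$ and vanishes to order
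at least $L$ at $0$. So $p_Y(r)=r^Lf(r^2)$ with $f$ smooth. Substituting
$r^2=\rho^2+y^2$ gives
\[
X_\mu(\rho)=\int_0^\infty f(\rho^2+y^2)\,(\rho^2+y^2)^{(L-\abs\mu)/2}\,
\operatorname{Re}(\rho+iy)^{\abs\mu}\,dy,
\]
which proves the first claim.

Neumann's product formula \cite[\S5.43]{W} gives
\[
j_l(z)j_{l'}(z)=\frac1z\int_0^{\pi/2}J_{2\nu}(2z\cos\vartheta)\cos\mu\vartheta\,d\vartheta.
\]
With $s=r\cos\vartheta$ we obtain
$I_{ll'}=k^{-1}\int_0^\infty X_\mu(s)J_{2\nu}(2ks)\,ds$. By Fourier inversion,
$X_\mu(s)=\int_{\im\tau=3\gamma}e^{i\tau s}\tilde X(\tau)\,d\tau$ with $\tilde X$
rapidly decreasing on that line. Thus
\[
I_{ll'}=\frac1k\int_{\im\tau=3\gamma}\tilde X(\tau)\Lambda(\tau)\,d\tau,\qquad
\Lambda(\tau)=\int_0^\infty e^{i\tau s}J_{2\nu}(2ks)\,ds.
\]
Since $2\nu$ is an integer, $\abs{J_{2\nu}(2ks)}\leq e^{2\gamma s}$ and so
$\abs\Lambda\leq1/\gamma$. The part $\abs\tau>\lambda^{1/4}$ is therefore
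$O(\lambda^{-\infty})$. For $\abs\tau\leq\lambda^{1/4}$ the Laplace transform of
the Bessel function \cite[\S13.2]{W} gives
\[
\Lambda(\tau)=\frac{e^{2i\nu\arcsin(\tau/2k)}}{\sqrt{4k^2-\tau^2}}
=\frac{e^{i\tau\nu/\lambda}}{2\lambda}
\Big(1+O\Big(\frac{1+\abs\tau}\lambda\Big)\Big).
\]
Integrating against $\tilde X$ proves the second claim.
\end{proof}

\begin{lemma}\label{abel}
Let $K$ be smooth near $(0,0)$, and let $K(x,x)$ have at most a simple zero at
$x=0$. Let $f$ be smooth and vanish to infinite order at $0$. If
\[
\int_0^x\frac{K(x,y)f(y)}{\sqrt{x-y}}\,dy=0
\]
for all small $x>0$, then $f(y)=0$ for all small $y>0$.
\end{lemma}
\begin{proof}
Multiply by $(z-x)^{-1/2}$ and integrate over $0<x<z$. This gives
\[
\int_0^zK_1(z,y)f(y)\,dy=0,\qquad
K_1(z,y)=\int_0^1\frac{K(y+(z-y)s,y)}{\sqrt{s(1-s)}}\,ds.
\]
The kernel $K_1$ is smooth, and $\abs{K_1(z,z)}=\pi\abs{K(z,z)}\geq cz$ for
small $z>0$. Differentiate in $z$ and put $H(z)=\int_0^z\abs f\,dy$. We get
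$zH'(z)\leq CH(z)$, so $z^{-C}H(z)$ is non-increasing. It is non-negative, and
it tends to $0$ as $z\to0$ because $f$ vanishes to infinite order. Hence $H=0$.
\end{proof}

\end{document}
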